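\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Prescribed trees in percolated graphs of given average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the approximate form of the Erd\H{o}s--S\'os conjecture survives random edge deletions, down to the optimal density. For every $\eps>0$ there is a constant $K$ with the following property. Let $G$ be an $n$-vertex graph of average degree at least $d$, and let $T$ be a tree on at most $(1-\eps)d$ vertices with maximum degree at most $\Delta$. If each edge of $G$ is retained independently with probability $p\ge K\Delta/d$, then the resulting graph a.a.s.\ contains $T$. The graph $G$ may be arbitrarily sparse, $\Delta$ may grow with $d$, and the bound on $p$ is best possible up to the value of $K$. The special case $n=O(d)$ answers a question of Mirabi.

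We also show that the probability of missing $T$ is $e^{-\Omega(pn)}$, and we deduce a rainbow variant for uniformly coloured graphs.
\end{abstract}

\section{Introduction}

Given a graph $G$ and $p\in[0,1]$, let $G_p$ denote the random subgraph of $G$ that retains every edge independently with probability $p$. We call $G$ the \emph{host}; a complete host gives $\mathbb{G}(n,p)$. We ask which trees are forced in $G_p$ by the average degree of the host alone.

\medskip

For $p=1$, this is the subject of the Erd\H{o}s--S\'os conjecture~\cite{Erdos}, according to which a graph of average degree greater than $k-1$ contains every tree with $k$ edges. For work on bounded-degree trees and on the asymptotic form of the conjecture, see~\cite{BPS,DPRS,Pok}. A short proof of the full conjecture, based on counting vertex orderings, was made public in 2026.\footnote{This proof (found, as we recall, by an AI system) and the preprint~\cite{CMW} are cited from memory. Our arguments rely on neither.} Applied to $G_p$, where $G$ has average degree $d$, such results yield only trees with about $pd$ vertices.

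For complete hosts, much larger trees are known to appear. Ajtai, Koml\'os, and Szemer\'edi~\cite{AKSz} found a path on $(1-\eps)n$ vertices in $\mathbb{G}(n,C/n)$. Alon, Krivelevich, and Sudakov~\cite{AKS} extended this to all trees of that order with maximum degree at most $\Delta$, where $C=C(\eps,\Delta)$, and the constant was improved by Balogh, Csaba, Pei, and Samotij~\cite{BCPS}. A rainbow variant for prescribed trees is due to Aigner-Horev, Hefetz, and Lahiri~\cite{AHL}.

For general hosts of minimum degree $d$, Krivelevich, Lee, and Sudakov~\cite{KLS} and Riordan~\cite{Riordan} found paths and cycles of length $(1-o(1))d$ in $G_p$ whenever $pd\to\infty$. To our recollection, the corresponding result for cycles in hosts of \emph{average} degree $d$ is due to Christoph, M\"uyesser, and Wigderson~\cite{CMW}, who also raised the problem for trees. Closest to our work is that of Mirabi~\cite{Mirabi}, who obtained resilient universality results for bounded-degree forests in percolated \emph{dense} hosts. Question~4.3 of~\cite{Mirabi} asks the following. If $G$ has at most $Ld$ vertices and average degree at least $d$, and $T$ is a tree on at most $(1-\eps)d$ vertices with maximum degree at most $\Delta$, does $p\ge K\Delta/d$ imply that $G_p$ contains $T$ with probability tending to one?

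\subsection{Our results}

Our main result answers this question affirmatively, with no restriction on the order of the host.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there exists a constant $K:=K(\eps)$ such that the following holds. Let $G$ be an $n$-vertex graph of average degree at least $d$, let $\Delta\ge2$ be an integer, and let $T$ be a tree on at most $(1-\eps)d$ vertices with maximum degree at most $\Delta$. If $K\Delta/d\le p\le1$, then $G_p$ a.a.s.\ contains a copy of $T$.
\end{theorem}

Here \emph{a.a.s.} means with probability tending to one as $n\to\infty$, uniformly in $G$, $d$, $\Delta$, $T$, and $p$. Once $d$ is large in terms of $\eps$, one may take $K=400\eps^{-1}\ln(1000/\eps)$.

The host $K_{d+1}$ shows that the order of $T$ is asymptotically best possible. It also shows that the bound on $p$ is tight up to the value of $K$. Indeed, let $2\le\Delta\le d/8$, and let $T$ be a caterpillar on at most $d/2$ vertices, $t:=\lfloor d/(4\Delta)\rfloor$ of which have degree $\Delta$. For $p\le\Delta/(100d)$, the expected number of vertices of degree at least $\Delta$ in $G_p$ is at most $(d+1)(e/100)^\Delta\le t/50$. Hence, $T$ appears with probability at most $1/50$.

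Our second result bounds the probability of failure. It is also the main ingredient in the proof of the first.

\begin{theorem}\label{thm:exp}
Under the assumptions of Theorem~\ref{thm:main}, the probability that $G_p$ contains no copy of $T$ is at most $\exp(-\eps pn/K)$.
\end{theorem}

There are at most $4^d$ trees on at most $d$ vertices. Consequently, if also $pn\ge2Kd/\eps$, then $G_p$ a.a.s.\ contains all of the trees in Theorem~\ref{thm:main} simultaneously. We do not obtain such universality in general, and in this respect our results do not subsume those of~\cite{AKS,Mirabi}.

\begin{conjecture}
For every $\eps>0$ and $\Delta\ge2$ there exists a constant $C$ such that the following holds. If $G$ has average degree at least $d$ and $p\ge C/d$, then $G_p$ a.a.s.\ contains all trees on at most $(1-\eps)d$ vertices with maximum degree at most $\Delta$.
\end{conjecture}

An edge-colouring is \emph{$q$-uniform} if the colours of the edges are drawn independently and uniformly from a palette of size $q$. A subgraph is \emph{rainbow} if its edges have distinct colours. Our last result extends the almost-spanning rainbow theorem of~\cite{AHL} to arbitrary hosts.

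\begin{proposition}\label{prop:rainbow}
Let $\eps$, $K$, $G$, $d$, $\Delta$, and $T$ be as in Theorem~\ref{thm:main}. If $2K\Delta/(\eps d)\le p\le1$ and $q\ge(1+\eps)e(T)$, then a $q$-uniform colouring of $G_p$ a.a.s.\ admits a rainbow copy of $T$.
\end{proposition}

One step of our proof resembles the \emph{randomness shift} of~\cite[Section~3]{AHL}, which originates in~\cite{KKS}. There, the location of a tree found in a random graph is described by a uniformly random permutation of the vertices. Its interaction with a fixed graph can then be analysed without further reference to the random edges. That argument uses the symmetry of $K_n$, which a general host lacks. We carry out an analogous shift one vertex at a time. The search for $T$ in $G_p$ then splits into two \emph{independent} objects: a slightly larger tree $T^+$, which records the dead ends of the search, and a random ordering of $V(G)$, along which $T^+$ is embedded greedily.

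We analyse this greedy embedding by rearranging blocks of the ordering. The idea of such rearrangements comes from the aforementioned proof of the Erd\H{o}s--S\'os conjecture. We need a version for a greedy rule and for an arbitrary order of embedding, and we prove it in full.

\section{Prescribed trees in arbitrary percolated hosts}\label{sec:general}

This section is devoted to Theorem~\ref{thm:exp}. Three lemmas are proved in Section~\ref{sec:aux}, and they are combined in Section~\ref{sec:proofexp}. We call the vertices of trees \emph{nodes}, and reserve the word \emph{vertex} for hosts.

Fix $\eps\in(0,1)$, and let $d_0:=d_0(\eps)$ be sufficiently large. Given $d$, $\Delta$, and $T$ as in Theorem~\ref{thm:main}, set
\[
\theta:=\frac{\eps}{1000},\qquad J:=2\Delta,\qquad m:=\left\lceil\frac{\eps d}{100}\right\rceil,\qquad p_0:=1-\theta^{1/m},
\]
and let $K:=\max\{d_0,\,400\eps^{-1}\ln(1/\theta)\}$. The assumption $K\Delta/d\le1$ implies that $d\ge d_0$; in particular, $m\le\eps d/50$.

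Equip every edge of $G$ with $2J$ independent \emph{coins}, each showing heads with probability $p_0$. An edge has a coin showing heads with probability at most
\[
2Jp_0\le\frac{4\Delta\ln(1/\theta)}{m}\le\frac{K\Delta}{d}\le p.
\]
It thus suffices to find a \emph{retained} copy of $T$, by which we mean a copy in which every edge has a coin showing heads.

\subsection{Auxiliary results}\label{sec:aux}

\noindent{\bf Scans.} A \emph{growth order} of a tree $F$ is an enumeration $u_0,\ldots,u_k$ of its nodes in which every $u_j$ with $j\ge1$ has exactly one earlier neighbour, called its \emph{parent}. For an $n$-vertex graph $H$ with at least one edge, let $\Omega(H)$ be the set of orderings $\pi=(v_1,\ldots,v_n)$ of $V(H)$ with $v_1v_2\in E(H)$.

The \emph{scan} of $F$ along $\pi$ maps $u_0$ to $v_1$ and $u_1$ to $v_2$. It then performs steps $2,\ldots,k$, starting from the third entry of $\pi$. In step $j$, let $x$ be the image of the parent of $u_j$. The scan reads the unread entries of $\pi$ from left to right until it meets a neighbour of $x$, and it maps $u_j$ to that neighbour. No entry is read twice. If $\pi$ is exhausted before a neighbour is met, the scan fails; otherwise it ends with an embedding of $F$ in $H$.

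\begin{lemma}\label{lem:scan}
Let $H$ be an $n$-vertex graph of average degree $\bar d>0$, and let $\pi\in\Omega(H)$ be uniformly random. Fix a tree, a growth order $u_0,\ldots,u_k$ of it, and an index $2\le j\le k$. Let $x$ denote the image of the parent of $u_j$ in the scan along $\pi$.
\begin{itemize}
\item[{\em (a)}] The expected number of entries read in step $j$ is at most $n/\bar d$.
\item[{\em (b)}] Let $1\le t\le n-2$, and let $R$ be the set of the last $t$ entries of $\pi$. The probability that step $j$ begins with all of $R$ unread and that $|N_H(x)\cap R|<m$ is at most $\Pr(|N_H(v_1)\cap R|<m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F'$ be the tree on $u_0,\ldots,u_{j-1}$, and let $u$ be the parent of $u_j$. Fix a second growth order of $F'$ that begins with $u$. In every growth order of $F'$, each node $c$ serves as the parent in exactly $\deg_{F'}(c)-1$ of the steps $2,\ldots,j-1$. We may therefore fix a bijection between the steps of the two orders under which corresponding steps have the same parent.

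For $\ell\ge0$, let $\Omega_\ell$ consist of those $\pi\in\Omega(H)$ for which steps $2,\ldots,j-1$ succeed and are followed by at least $\ell$ consecutive non-neighbours of $x$. Such an ordering has the form
\[
\pi=v_1\,v_2\;w_2\,y_2\;\cdots\;w_{j-1}\,y_{j-1}\;w\;s.
\]
Here $y_i$ is the image of $u_i$, and $w_i$ is the (possibly empty) word skipped in step $i$. The word $w$ consists of $\ell$ non-neighbours of $x$, and $s$ is the rest of $\pi$. Let $x,x',y'_2,\ldots,y'_{j-1}$ list the images of the nodes of $F'$ in the second growth order. Let $w'_i$ be the word skipped in the original step that corresponds to step $i$ of the second order. Define
\[
\pi':=x\,x'\;w\;w'_2\,y'_2\;\cdots\;w'_{j-1}\,y'_{j-1}\;s\;\in\Omega(H).
\]
Consider the image of the parent in step $i$ of the second order. It has no neighbour in $w'_i$, and it is adjacent to $y'_i$. Hence, if we delete entries $3,\ldots,\ell+2$ from $\pi'$ and scan $F'$ in the second order, we recover the embedding of $F'$, all the skipped words, and $s$. It follows that $\pi\mapsto\pi'$ is injective on $\Omega_\ell$.

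The ordering $\pi'$ starts with $x$ and ends with $s$, so the case $\ell=0$ proves~(b).

As for (a), the number of entries read in step $j$ is at most $|\{\ell\ge0:\pi\in\Omega_\ell\}|$. Let $X$ be the length of the run of non-neighbours of $v_1$ that starts at the third entry of $\pi$. Our injection shows that $\Pr(\pi\in\Omega_\ell)\le\Pr(X\ge\ell)$, and so the required expectation is at most $1+\E X$. Given $v_1=v$ and $v_2$, the other $\deg(v)-1$ neighbours of $v$ split its $n-1-\deg(v)$ non-neighbours into $\deg(v)$ runs of the same expected length. Therefore,
\[
1+\E X=\sum_{v:\,\deg(v)>0}\frac{\deg(v)}{2e(H)}\cdot\frac{n-1}{\deg(v)}\le\frac{n}{\bar d}.\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Backtracking.} Next, we search for $T$ in an abstract random tree that does not involve the host. Let $\U$ be the infinite rooted tree whose root $\rho$ has an infinite sequence of children, and in which every other node has $J$ ordered children. Every node other than $\rho$ is \emph{blocked} with probability $\theta$, independently of all other nodes; we refer to this as its \emph{state}.

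Root $T$ arbitrarily. The \emph{exploration} maintains a subtree $S\subseteq T$, which is either empty or contains the root, and a map $\varphi:V(S)\to V(\U)$. Initially $S$ is empty. While $S\ne T$, select a node $v\in V(T)\setminus V(S)$ of minimum depth, breaking ties by a fixed rule. Let $b$ be the image under $\varphi$ of the parent of $v$, where $b:=\rho$ if $v$ is the root. Then proceed as follows.
\begin{itemize}
\item[(E.1)] If $b$ has an unvisited child, \emph{visit} the first such child $a$ and reveal its state. If $a$ is blocked, \emph{discard} it. Otherwise add $v$ to $S$ and set $\varphi(v):=a$.
\item[(E.2)] If all children of $b$ have been visited, \emph{discard} $b$, and remove from $S$ the parent of $v$ together with all its descendants.
\end{itemize}
Let $a_1,a_2,\ldots$ be the visited nodes in order, and let $N$ be their number. Let $T^+$ be the subtree of $\U$ that they form together with $\rho$. When the exploration ends, $\varphi$ is an embedding of $T$ in $T^+-\rho$ that avoids all blocked nodes.

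\begin{lemma}\label{lem:explore}
With probability $1-o(1)$ as $d\to\infty$, uniformly in $\Delta$ and $T$, the exploration ends after $N\le v(T)+\eps d/100$ visits, at most $\ln d$ of which are to children of $\rho$.
\end{lemma}

\begin{proof}
Call a node other than $\rho$ \emph{$0$-bad} if it is blocked. For $\ell\ge1$, call it \emph{$\ell$-bad} if it has $\Delta+1$ children such that one of them is $(\ell-1)$-bad and each of the others is $i$-bad for some $i<\ell$. This event depends only on the states at distance at most $\ell$ below the node. Let $q_\ell$ be its probability, and set $\lambda:=1/(4J^3)$. Then $q_\ell\le\theta\lambda^\ell$ for every $\ell\ge0$. Indeed, $q_0=\theta\le10^{-3}$, and by induction
\[
q_\ell\le Jq_{\ell-1}\binom{J-1}{\Delta}(2\theta)^\Delta\le2\Delta(8\theta)^\Delta q_{\ell-1}\le\lambda q_{\ell-1}.
\]

No descendant of a node is visited after that node has been discarded. For a discarded node $a$, let $\ell(a)$ be the largest distance from $a$ to a visited node in its subtree.

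\begin{claim}\label{cl:bad}
Every discarded node $a$ is $\ell(a)$-bad.
\end{claim}

\begin{proof}
We use induction on $\ell:=\ell(a)$. If $\ell=0$, then $a$ was discarded in (E.1), so it is blocked. Otherwise $a=\varphi(u)$ was discarded in (E.2). At that moment all $J$ children of $a$ had been visited, and at most $\Delta-1$ of them were in the image of $\varphi$. The others, of which there are at least $\Delta+1$, had been discarded. By induction, each of these is $i$-bad for some $i<\ell$. It remains to find a discarded child $b$ with $\ell(b)\ge\ell-1$. This is trivial for $\ell=1$, so suppose that $\ell\ge2$.

Consider the first visit to a node at distance $\ell$ below $a$. By the selection rule, at this time $S$ contains all descendants of $u$ at distance at most $\ell-1$ from $u$; in particular, it contains all children of $u$. Since $a$ is discarded later on, the current image $b=\varphi(w)$ of some child $w$ of $u$ must be discarded in the meantime. This requires a proper descendant of $w$ to be selected. Consider the first such selection from the time of the above visit onwards. The selected node is at distance at least $\ell-1$ from $w$. The image of its parent either has a child visited at this point, or has had all its children visited already. In both cases $\ell(b)\ge\ell-1$.
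\end{proof}

Set $M:=v(T)+\lfloor\eps d/100\rfloor\le d$. If the exploration ends after fewer than $M$ visits, extend the sequence $a_1,a_2,\ldots$ by unvisited children of $\rho$. Let $I_{i,\ell}$ be the indicator of the event that $a_i$ is $\ell$-bad, and set
\[
Z_\ell:=\sum_{i=1}^M I_{i,\ell},\qquad Y:=\sum_{\ell\ge0}2J^\ell Z_\ell .
\]
Every visited node outside the image of $\varphi$ lies in the subtree of a discarded node $a$, and this subtree contains at most $2J^{\ell(a)}$ visited nodes. Hence, by Claim~\ref{cl:bad}, if there are more than $M$ visits, then $Y\ge M-v(T)=\lfloor\eps d/100\rfloor$.

For every node $a$, the event $\{a_j=a\}$ is determined by the states outside the subtree of $a$. Therefore $\E I_{j,\ell}=q_\ell$, and so $\E Y\le3\theta d=0.003\eps d$. Now let $i<j$. Unless $a_j$ lies at distance at most $\ell$ below $a_i$, the variable $I_{i,\ell}$ is also determined by the states outside the subtree of $a_j$. Apart from this exceptional event, the pair $(i,j)$ thus contributes at most $q_\ell^2$ to $\E[I_{i,\ell}I_{j,\ell}]$. At most $2J^\ell$ nodes lie at distance at most $\ell$ below $a_i$, including $a_i$ itself. It follows that $\operatorname{Var}Z_\ell\le4J^\ell Mq_\ell$. The standard deviation of $Y$ is then at most
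\[
\sum_{\ell\ge0}2J^\ell\cdot2\sqrt{J^\ell d\,\theta\lambda^\ell}=4\sqrt{\theta d}\,\sum_{\ell\ge0}2^{-\ell}=8\sqrt{\theta d}.
\]
By Chebyshev's inequality, $N\le M$ with probability $1-o(1)$.

Finally, the children of $\rho$ are $\ell$-bad for some $\ell$ independently of one another, each with probability at most $2\theta$. By Claim~\ref{cl:bad}, the first child that is not $\ell$-bad for any $\ell$ is never discarded, so no later child of $\rho$ is visited. This proves the last assertion.
\end{proof}

\medskip
\noindent{\bf Randomness shift.} Let $H\subseteq G$, and suppose that a set $U_a\subseteq V(H)$ has been fixed for every node $a$ of $\U$. We consider the following \emph{ideal experiment}, which does not involve the coins.

First, an initial segment of an ordering $\pi$ of $V(H)$ is chosen according to some given distribution. It is regarded as read, and $\rho$ is mapped to one of its entries. The remaining entries of $\pi$ are in uniformly random order. The states in $\U$ are independent of $\pi$, and they determine $T^+$. We scan $a_1,\ldots,a_N$ along $\pi$, mapping $a_j$ to the first unread entry in $N_H(x)\cap U_{a_j}$, where $x$ is the image of the parent of $a_j$. The step for $a_j$ is \emph{safe} if, when it begins, $N_H(x)\cap U_{a_j}$ contains at least $m$ unread vertices. The experiment is \emph{successful} if $N\le d$ and all $N$ steps are safe.

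\begin{lemma}\label{lem:shift}
Suppose that every edge of $H$ has at least $J$ unexposed coins. There is a randomised procedure that exposes at most $md$ coins, and that finds a retained copy of $T$ with probability at least the probability that the ideal experiment is successful.
\end{lemma}

\begin{proof}
We generate the ideal experiment step by step, giving up at the first unsafe step or when a step beyond the first $\lfloor d\rfloor$ is required. The initial segment and the steps for children of $\rho$ are generated using auxiliary randomness.

Consider a safe step for any other node $a_j$. The identity of $a_j$ is determined by the states of $a_1,\ldots,a_{j-1}$. Let $x$ be the image of its parent, let $A$ be the set of unread vertices, and let $W:=N_H(x)\cap U_{a_j}\cap A$. We proceed as follows.
\begin{itemize}
\item[(R.1)] Choose an $m$-subset $W'\subseteq W$ uniformly at random. For every $y\in W'$, expose one new coin of the edge $xy$.
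\item[(R.2)] If all these coins show tails, declare $a_j$ blocked and choose $y\in W'$ uniformly at random. Otherwise declare $a_j$ not blocked, and choose $y$ uniformly among the members of $W'$ whose coin shows heads.
\item[(R.3)] Sample a uniformly random ordering of $A$, conditioned on $y$ being the first member of $W$ in it. Append to $\pi$ the entries up to and including $y$, forget the rest, and map $a_j$ to $y$.
\end{itemize}
Given the entire past, $a_j$ is blocked with probability $(1-p_0)^m=\theta$. By symmetry, $y$ is uniformly distributed over $W$ given either state. Thus, the state of $a_j$ and the word read in this step have the same conditional joint distribution as in the ideal experiment.

Coins of an edge are exposed only in steps in which one of its ends is the image of the parent and the other is unread. The former end must be the one that comes first in $\pi$, and the node mapped to it has $J$ children. Hence, at most $J$ coins of any edge are needed. If the experiment is successful, then the scan embeds $T^+$. Every edge of $\varphi(T)$ joins a node that is not blocked to a parent other than $\rho$, so its image has a coin showing heads.
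\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}\label{sec:proofexp}

Replacing $\Delta$ with $\lfloor pd/K\rfloor$, we may assume that $\Delta\ge pd/(2K)$. We make a sequence of attempts to find $T$, each of which is described by the following claim.

\begin{claim}\label{cl:attempt}
Let $G'\subseteq G$ have average degree at least $(1-\eps/10)d$, and suppose that each of its edges has at least $J$ unexposed coins. Then, by exposing at most $md$ coins, one can find a retained copy of $T$ with probability at least $\eps/2$.
\end{claim}

\begin{proof}
Let $H$ be a subgraph of $G'$ of largest average degree $\bar d$, and write $n':=v(H)$. Then $\bar d\ge(1-\eps/10)d$ and $\delta(H)\ge\bar d/2\ge0.45d$. Consider the ideal experiment in which $U_a=V(H)$ for every $a$, the ordering $\pi$ is uniform in $\Omega(H)$, and $\rho$ is mapped to $v_2$. Attach an auxiliary leaf $\rho'$ to $\rho$ and map it to $v_1$. The experiment is then the scan along $\pi$ with growth order $\rho',\rho,a_1,\ldots,a_N$.

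Condition on any outcome of the exploration that satisfies the assertion of Lemma~\ref{lem:explore}, so that $N\le(1-0.99\eps)d$. This does not affect the distribution of $\pi$. By Lemma~\ref{lem:scan}(a), the expected number of entries read during the $N$ steps is at most
\[
\frac{Nn'}{\bar d}\le\frac{1-0.99\eps}{1-0.1\eps}\,n'\le(1-0.8\eps)n'.
\]
Let $R$ be the set of the last $\lceil\eps n'/10\rceil$ entries of $\pi$; it serves as a reservoir. In order to reach $R$, the steps must read at least $(1-0.2\eps)n'$ entries. By Markov's inequality, with probability at least $0.6\eps$ the scan ends without reading any vertex of $R$.

Given $v_1$ and $v_2$, the random variable $|N_H(v_1)\cap R|$ is hypergeometric with mean at least $\eps d/25\ge2m$. By Chernoff's bound, it is smaller than $m$ with probability at most $e^{-\eps d/200}$. By Lemma~\ref{lem:scan}(b), the probability that some step begins with all of $R$ unread and yet is unsafe is at most $de^{-\eps d/200}$.

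Altogether, the experiment is successful with probability $0.6\eps-o(1)$ or more, which is at least $\eps/2$ since $d\ge d_0$. The claim now follows from Lemma~\ref{lem:shift}.
\end{proof}

Before each attempt, let $G'$ be the spanning subgraph of $G$ formed by the edges that still have at least $J$ unexposed coins. Suppose that at most $5\Delta n/d$ attempts have been made. Then at most $5\Delta nm\le\eps\Delta nd/10$ coins have been exposed. Every edge outside $G'$ accounts for more than $J=2\Delta$ of them, so $G'$ misses at most $\eps nd/20$ edges of $G$. Its average degree is thus at least $(1-\eps/10)d$, and Claim~\ref{cl:attempt} applies.

We can therefore make at least $5\Delta n/d$ attempts, each of which succeeds with probability at least $\eps/2$ given the outcomes of the previous ones. The probability that all of them fail is at most
\[
(1-\eps/2)^{5\Delta n/d}\le\exp(-2\eps\Delta n/d)\le\exp(-\eps pn/K).
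\]
This completes the proof. \qed

\section{Prescribed trees in dense percolated hosts}\label{sec:dense}

In this section, we deduce Theorem~\ref{thm:main}. The bound in Theorem~\ref{thm:exp} tends to zero unless both $\Delta$ and $n/d$ are bounded. In that remaining case, we show that a single attempt a.a.s.\ succeeds, provided that it is made in a suitable part of the host. The constant $K$ stays as in Section~\ref{sec:general}.

The \emph{double cover} of $G$ is the bipartite graph on $V(G)\times\{0,1\}$ in which $(x,0)$ and $(y,1)$ are adjacent whenever $xy\in E(G)$. For an induced subgraph $B$ of it without isolated vertices, let $B_i$ be the set of its vertices with second coordinate $i$. Let $P$ be the transition operator of the simple random walk on $B$, so that $Pf(z)$ is the average of $f$ over $N_B(z)$. Set $h(z):=d/\deg_B(z)$.

The next lemma uses a standard way of extracting an expander, in the spirit of~\cite{KS}. We also use Cheeger's inequality~\cite{SJ}, in which the \emph{volume} of a vertex set is the sum of its degrees. It states that if every cut of $B$ has at least $\kappa$ times as many edges as the smaller of the volumes of its two sides, then the second largest eigenvalue of $P$ is at most $1-\kappa^2/2$.

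\begin{lemma}\label{lem:mix}
For every $L\ge1$ there is an even integer $r:=r(\eps,L)\ge 2$ such that the following holds. If $G$ has $n\le Ld$ vertices and average degree at least $d$, then its double cover has a non-empty induced subgraph $B$ satisfying the following properties for some $\alpha_0,\alpha_1\in[0,3]$.
\begin{itemize}
\item[{\em (B.1)}] $\delta(B)\ge0.45d$;
\item[{\em (B.2)}] $\alpha_0+\alpha_1\le2/(1-\eps/10)$;
\item[{\em (B.3)}] $|P^rh(z)-\alpha_i|\le\eps/100$ for every $i\in\{0,1\}$ and every $z\in B_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\zeta\in(0,1/2]$ with $L^{-2\zeta}\ge1-\eps/10$. Let $B$ be a non-empty induced subgraph of the double cover that maximises $e(B)/v(B)^{1+\zeta}$. Write $b:=v(B)$, and let $d_B$ be the average degree of $B$. Comparing $B$ with the entire double cover gives $d_B\ge d(b/2n)^\zeta$. Since $d_B\le b/2$, it follows that $(b/2n)^{1-\zeta}\ge1/L$. Hence $b/2n\ge L^{-2}$, and so $d_B\ge(1-\eps/10)d$.

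Let $X\subseteq V(B)$ have size $sb$. By maximality, $X$ spans at most $s^{1+\zeta}e(B)$ edges, and its complement spans at most $(1-s)e(B)$ edges. The latter bound, applied with $|X|=1$, gives $\delta(B)\ge d_B/2$, which proves (B.1). If $s\le1/2$, then the two bounds show that at least $(1-2^{-\zeta})|X|d_B/2$ edges leave $X$. All degrees are at most $Ld$, so Cheeger's inequality applies with $\kappa:=0.45(1-2^{-\zeta})/L$. As $B$ is bipartite, the spectrum of $P$ is symmetric. Thus, apart from the simple eigenvalues $1$ and $-1$, all eigenvalues have absolute value at most $1-\kappa^2/2$.

Let $\mu(z):=\deg_B(z)/(2e(B))$ be the stationary distribution, and let $\alpha_i:=d|B_i|/e(B)$ be the $\mu$-average of $h$ over $B_i$. Then $\alpha_0+\alpha_1=2d/d_B$, which proves (B.2). Moreover, $0\le h\le3$ by (B.1), and so $\alpha_i\in[0,3]$.

Let $g$ be the function equal to $\alpha_i$ on $B_i$, and let $f:=h-g$. For even $r$ we have $P^rg=g$. In $L^2(\mu)$, the function $f$ is orthogonal to the eigenfunctions of $1$ and $-1$. Every transition probability satisfies $P(z,z')/\mu(z')\le2n^2/(0.45d)^2\le10L^2$. Consequently,
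\[
|P^rf(z)|\le10L^2\,\|P^{r-1}f\|_{L^2(\mu)}\le30L^2(1-\kappa^2/2)^{r-1},
\]
and (B.3) holds for every sufficiently large even $r$.
\end{proof}

\begin{proposition}\label{prop:dense}
Fix $L\ge1$ and $\Delta\ge2$. Under the assumptions of Theorem~\ref{thm:main}, if $n\le Ld$, then $G_p$ a.a.s.\ contains a copy of $T$.
\end{proposition}

\begin{proof}
Here $d\to\infty$ with $n$, and implicit constants may depend on $\eps$, $L$, and $\Delta$. Let $r$, $B$, $\alpha_0$, and $\alpha_1$ be given by Lemma~\ref{lem:mix}, and write $h_i:=P^ih$. For $i\in\{0,1\}$, let $t_i$ be the number of nodes of $T$ whose depth has parity $i$. Exchanging the two sides of the double cover if necessary, we may assume by (B.2) that
\[
t_0\alpha_0+t_1\alpha_1\le v(T)\cdot\frac{\alpha_0+\alpha_1}{2}\le(1-0.9\eps)d.
\]

For a node $a$ of $\U$, let $\sigma(a)\in\{0,1\}$ be the parity of its depth, and set $U_a:=\{x:(x,\sigma(a))\in V(B)\}$. Consider the ideal experiment with $H=G$ and these sets, in which the initial segment is a single fixed vertex of $U_\rho$. If $a$ is mapped to $x$, write $z_a:=(x,\sigma(a))$. By Lemma~\ref{lem:shift}, it suffices to prove that this experiment is a.a.s.\ successful.

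Condition on any outcome of the exploration that satisfies the assertion of Lemma~\ref{lem:explore}, and let $b_j$ denote the parent of $a_j$. For every node $v$ of $T$, the depth of the parent of $\varphi(v)$ in $\U$ equals the depth of $v$ in $T$. At most $\eps d/100$ visited nodes lie outside the image of $\varphi$, and so
\begin{equation}\label{eq:alpha}
\sum_{j=1}^N\alpha_{\sigma(b_j)}\le(1-0.9\eps)d+\frac{3\eps d}{100}=(1-0.87\eps)d.
\end{equation}

Call a set $A\subseteq V(G)$ \emph{typical} if, for every $z\in V(B)$ and every $f\in\{1,h_0,\ldots,h_{r-1}\}$,
\[
\Bigg|\sum_{z'\in N_B(z)\cap(A\times\{0,1\})}f(z')-\frac{|A|}{n}\sum_{z'\in N_B(z)}f(z')\Bigg|\le n^{2/3}.
\]
By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} and a union bound, a.a.s.\ every final segment of $\pi$ is typical.

\emph{Halt} the scan if a step is about to begin while the set $A$ of unread vertices is not typical or has size less than $\eps n/10$. Every step performed before halting has
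\[
(1+o(1))\frac{|A|}{n}\deg_B(z_{b_j})\ge m
\]
unread candidates, by (B.1), and is therefore safe. It remains to prove that a.a.s.\ the scan does not halt.

Let $\xi_j$ be the number of entries read in the step for $a_j$. For the steps after halting, set $\xi_j:=0$ and let $z_{a_j}$ be a uniformly random neighbour of $z_{b_j}$ in $B$. Conditionally on the previous steps, we have
\begin{align}
\E\,h_i(z_{a_j})&=h_{i+1}(z_{b_j})+o(1)\qquad\text{for every }0\le i<r,\label{eq:drift}\\
\E\,\xi_j&\le\frac nd\,h(z_{b_j})+o(1)\qquad\text{and}\qquad\E\,\xi_j^2=O(1).\label{eq:wait}
\end{align}
These are trivial after halting. Before halting, \eqref{eq:drift} holds since $A$ is typical and the new vertex is uniform among the unread candidates. For~\eqref{eq:wait}, note that if there are $c$ such candidates, then $\xi_j$ has mean $(|A|+1)/(c+1)$. Moreover, it is dominated by a geometric random variable with parameter $c/|A|=\Omega(1)$.

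\begin{claim}\label{cl:average}
Asymptotically almost surely, $\sum_{j=1}^Nh(z_{b_j})\le(1-0.85\eps)d$.
\end{claim}

\begin{proof}
There are $O(\ln d)$ indices $j$ for which $b_j$ has depth less than $r$, and they contribute $o(d)$. For any other $j$, let $b_j=c_0,c_1,\ldots,c_r$ be the path from $b_j$ towards $\rho$. Then
\[
h(z_{b_j})=h_r(z_{c_r})+\sum_{i=0}^{r-1}\big(h_i(z_{c_i})-h_{i+1}(z_{c_{i+1}})\big).
\]
Since $r$ is even, (B.3) gives $h_r(z_{c_r})\le\alpha_{\sigma(b_j)}+\eps/100$. By~\eqref{eq:alpha}, these terms add up to at most $(1-0.86\eps)d$.

Summed over $j$, the remaining terms take the form
\[
\sum_{k=1}^N\;\sum_{i=0}^{r-1}w_{k,i}\big(h_i(z_{a_k})-h_{i+1}(z_{b_k})\big),
\]
where the weights $0\le w_{k,i}\le J^{i+1}$ depend only on $T^+$. The $k$th inner sum is bounded. By~\eqref{eq:drift}, its expectation given the steps that precede the one for $a_k$ is $o(1)$. By Azuma's inequality, the total is a.a.s.\ $o(d)$.
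\end{proof}

Subtracting from each $\xi_j$ its conditional expectation gives martingale differences of bounded variance. Hence, by~\eqref{eq:wait}, Chebyshev's inequality, and Claim~\ref{cl:average}, a.a.s.
\[
\sum_{j=1}^N\xi_j\le\frac nd\sum_{j=1}^Nh(z_{b_j})+o(n)\le(1-0.8\eps)n.
\]
Thus, a.a.s.\ more than $\eps n/10$ vertices remain unread throughout, and all final segments of $\pi$ are typical. In this case the scan does not halt.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eta>0$, and choose $L\ge1$ with $e^{-\eps L}\le\eta$. If $\Delta n/d\ge L$, then $pn/K\ge L$. By Theorem~\ref{thm:exp}, the graph $G_p$ then contains $T$ with probability at least $1-\eta$. Otherwise $n\le Ld$, and also $\Delta\le L$, since $n>d$. Applying Proposition~\ref{prop:dense} to each of these finitely many values of $\Delta$ gives the same bound for all sufficiently large $n$.
\end{proof}

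\section{Rainbow trees in uniformly coloured percolated hosts}

We derive Proposition~\ref{prop:rainbow} from Theorem~\ref{thm:main} using the coupling method of McDiarmid~\cite{McD}, as adapted to rainbow problems by Ferber and Krivelevich~\cite{FK}.

\begin{proof}[Proof of Proposition~\ref{prop:rainbow}]
Set $p':=\eps p/2\ge K\Delta/d$, and enumerate the edges of $G$ as $e_1,\ldots,e_M$. For $0\le i\le M$, define a random graph $\Gamma_i$ as follows, with all choices independent. Each of $e_1,\ldots,e_i$ is present with probability $p$ and receives a uniformly random colour. Each of the other edges is present with probability $p'$ and is left uncoloured. Call a copy of $T$ \emph{valid} if its coloured edges have distinct colours, and let $\gamma_i$ be the probability that $\Gamma_i$ contains a valid copy. By Theorem~\ref{thm:main}, $\gamma_0=1-o(1)$. Since $\gamma_M$ is the probability that we wish to bound, it suffices to prove that $\gamma_i\ge\gamma_{i-1}$ for every $i\ge1$.

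Condition on the presence and the colours of all edges other than $e_i$; these have the same distribution in $\Gamma_{i-1}$ and $\Gamma_i$. The two conditional probabilities can differ only if no valid copy avoids $e_i$, while adding $e_i$ uncoloured creates one. In this case, the conditional probability for $\Gamma_{i-1}$ is $p'$. Fix one valid copy through $e_i$. It remains valid under at least $q-e(T)$ choices of a colour for $e_i$. The conditional probability for $\Gamma_i$ is therefore at least
\[
p\cdot\frac{q-e(T)}{q}\ge\frac{\eps p}{1+\eps}\ge p'.\qedhere
\]
\end{proof}

\end{document}
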